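# NILPOTENTS AND SEMISIMPLE QUANTUM COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Bayer and Manin. Theorem 2.2, our main subject, says that the small quantum cohomology of every del Pezzo surface is generically semisimple. For a blow-up of the plane, the proof uses only the exceptional curves of the blow-up and the line through two points. It needs no induction and no blow-up formula for Gromov–Witten invariants. Theorem 1.2 says that generic semisimplicity forces all even cohomology to be of type $(p,p)$. We deduce it from the vanishing of the trace of a commutator, without canonical coordinates.

## §0. Introduction

**0.1. Two theorems on semisimplicity.** A finite-dimensional commutative algebra over a field is semisimple exactly when it has no nonzero nilpotents. This note applies that criterion directly to Theorems 1.8.1 and 3.6.1 of [BaMa]. For the first we write down a nilpotent. For the second we show that none exists.

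The original proof for del Pezzo surfaces is an induction on the number $r$ of blown-up points. One sends the Novikov variable of an exceptional curve $l_r$ to infinity, rescales the basis, extends the product to the boundary, and finds there the algebra of the preceding surface. This requires two results on Gromov–Witten invariants from [GP]:

(i) the invariants of classes $\beta\ne l_r$ with $(\beta,l_r)<0$ vanish;

(ii) the invariants of classes with $(\beta,l_r)=0$ are unchanged when $l_r$ is contracted.

Bayer [Ba] extended the method to all dimensions, using results of Gathmann and Hu. Gyenge and Szabó [GS] gave another proof for surfaces, which starts from (i) and (ii) and analyses a Newton polygon. Finer information about the spectrum is obtained in [HKLS], and a decomposition theorem for arbitrary blow-ups is proved in [Ir].

We use neither (i) nor (ii). We keep the variables of the exceptional curves fixed and send the variable $t$ of a line to zero. The limit then exists automatically, because curves have nonnegative degree. It is not semisimple, but its only elements of square zero are the multiples of the point class. The line through two points prevents this class from having square zero to first order in $t$, and the theorem follows.

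Both ingredients have precedents. Setting the Novikov variables of the base of a blow-up to zero is familiar, see e.g. [Ir]. Perrin [Pe] excluded nilpotents in the big quantum cohomology of isotropic Grassmannians by expanding them in a deformation parameter; see also [MPS]. What we add is the observation that, in this limit, a single evident invariant gives the whole obstruction.

**0.2. Notation and standard facts.** Let $V$ be a complex projective manifold of dimension $n$, with Poincaré form $(\ ,\ )$. Put $k=c_1(V)$ and $k(\beta)=(k,\beta)$ for $\beta\in H_2(V,\mathbf Z)/\mathrm{tors}$. We consider only even cohomology, with complex coefficients.

The correlators $\langle\gamma_1\dots\gamma_m\rangle_\beta$ are integrals over the virtual class of the space of $m$-pointed genus zero stable maps of class $\beta$. We use the following foundational properties ([Be], [BeF], [Ma1]).

(A) Correlators are symmetric, and vanish unless $\beta$ is effective or zero. Quantum multiplication $\circ$ is commutative and associative, has identity $1$, and satisfies $(a\circ b,c)=(a,b\circ c)$.

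(B) For $\beta\neq0$, a correlator containing $1$ vanishes, and inserting $D\in H^2(V)$ multiplies a correlator by $(D,\beta)$. For $\beta=0$, the only nonzero correlators are triple intersection numbers.

(C) The virtual class is algebraic, of dimension $k(\beta)+n-3+m$. Hence, for $\gamma_j\in H^{p_j,q_j}(V)$, the correlator can be nonzero only if
$$\sum_j p_j=\sum_j q_j=k(\beta)+n-3+m. \tag{0.1}$$

(D) Near an unobstructed stable map, the moduli space is smooth of this dimension, and its virtual class is the usual fundamental class.

We also recall that a finite-dimensional commutative algebra over a field of characteristic zero is semisimple if and only if its trace form $(a,b)\mapsto\operatorname{tr}(ab\,\cdot)$ is nondegenerate. The determinant of this form is the *discriminant*.

**0.3. Plan.** Hodge types are treated in §1 and del Pezzo surfaces in §2. The two sections are independent, and neither uses a result of [BaMa]. The Reconstruction Theorem and the threefold calculations of that paper are not discussed.

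## §1. Semisimplicity and Hodge types

**1.1. Notation.** Choose a basis $\Delta_a\in H^{p_a,q_a}(V)$ of $H=H^{\mathrm{ev}}(V)$, with dual coordinates $x_a$, and put $x=\sum x_a\Delta_a$. Let $R$ be the ring of formal series in the $x_a$ over the Novikov ring. It is an integral domain. The product on $R\otimes H$ is defined by the third derivatives of the potential $\Phi$:
$$(\Delta_a\circ\Delta_b,\Delta_c)=\Phi_{abc}=\sum_{\beta,m}\frac{q^\beta}{m!}\langle\Delta_a\Delta_b\Delta_c\,x^m\rangle_\beta .$$
*Generic semisimplicity* means semisimplicity over the fraction field of $R$. We regard elements of $R\otimes H$ also as vector fields, via $\Delta_a=\partial/\partial x_a$.

**1.2. Theorem** ([BaMa], Theorem 1.8.1). *a) If the even quantum cohomology of $V$ is generically semisimple, then $h^{p,q}(V)=0$ whenever $p+q$ is even and $p\ne q$.*

*b) For every $V$, the subspace $\bigoplus_pH^{p,p}(V)$, completed at the classical limit, is a Frobenius submanifold with flat identity and Euler field.*

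We will show that, for every $V$, the element
$$X=\sum_a(p_a-q_a)\,x_a\Delta_a$$
lies in the kernel of the trace form, that is, $X$ is nilpotent.

Define $R$-linear operators by $P\Delta_a=p_a\Delta_a$ and $Q\Delta_a=q_a\Delta_a$, and put
$$E_1=k+(1-P)x,\qquad E_2=k+(1-Q)x.$$
Write $C(v)$ for the operator $v\circ$. Let $C(u,v)$ be the operator, $R$-bilinear in $u$ and $v$, defined by
$$(C(\Delta_d,\Delta_a)\Delta_b,\Delta_c)=\partial\Phi_{abc}/\partial x_d .$$
It is symmetric in $u$ and $v$.

**1.2.1. Lemma.** *For all $v\in R\otimes H$,*
$$C(E_1,v)=C(Pv)+[C(v),P],\qquad C(E_2,v)=C(Qv)+[C(v),Q].$$

**Proof.** By (B), differentiation along $k$ multiplies the $q^\beta$-part of $\Phi_{abc}$ by $k(\beta)$. Differentiation along $(1-P)x$ multiplies a monomial $x_{a_1}\cdots x_{a_m}$ by $m-\sum_j p_{a_j}$. By (0.1), applied to $m+3$ insertions, these two numbers add up to $p_a+p_b+p_c-n$ on every nonzero term. Thus
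$$E_1\Phi_{abc}=\bigl(p_a+p_b-(n-p_c)\bigr)\Phi_{abc}.$$
The adjoint of $P$ is $n-P$. So this is the first identity for $v=\Delta_a$, applied to $\Delta_b$ and paired with $\Delta_c$. The second is proved in the same way. ∎

**Proof of Theorem 1.2.** a) Since $Pk=Qk$ and $PQ=QP$, we have $PE_2-QE_1=X$. By the lemma, the symmetry $C(E_1,E_2)=C(E_2,E_1)$ becomes
$$C(X)=[C(E_1),Q]-[C(E_2),P].$$
Every $C(Y)$ commutes with $C(E_1)$ and $C(E_2)$. Therefore
$$C(X\circ Y)=[C(E_1),\,QC(Y)]-[C(E_2),\,PC(Y)],$$
and this operator has trace zero. If the trace form is nondegenerate, then $X=0$, that is, $p_a=q_a$ for all $a$.

b) Set $x_e=0$ whenever $p_e\ne q_e$. By (0.1), $\Phi_{abc}$ then vanishes if $p_a=q_a$, $p_b=q_b$ and $p_c\ne q_c$. Hence the fields tangent to our subspace are closed under $\circ$. The Poincaré form is nondegenerate on the subspace, and the restriction of $\Phi$ is a potential. The identity $1$ and the Euler field $(E_1+E_2)/2$ are tangent to it. ∎

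**1.3. Remark.** The fields $E_1,E_2$ appear in [BaMa], where they are credited to S. Katz. Lemma 1.2.1 is their usual homogeneity property in operator form, and the argument for b) is the original one. The simplification is in a). The proof in [BaMa], repeated in [HMT], needs the existence of Dubrovin's canonical coordinates and the classification of Euler fields in those coordinates. Taking a trace replaces both steps.

## §2. Del Pezzo surfaces

**2.1. Notation.** Let $V$ be a del Pezzo surface. It is either $\mathbf P^1\times\mathbf P^1$ or the blow-up of $\mathbf P^2$ at $r\le8$ distinct points in general position ([Ma2], §24). We identify $H_2$ with $H^2$ and denote the class of a point by $\omega$.

The small quantum product is given by
$$(a\circ b,c)=(a\cup b,c)+\sum_{\beta\ne0}\langle a\,b\,c\rangle_\beta\,q^\beta . \tag{2.1}$$
The sum is finite, since $k$ is ample and (0.1) forces $k(\beta)\le4$. We regard $q$ as a point of the torus $T_V=\operatorname{Hom}(H_2(V,\mathbf Z),\mathbf C^*)$. The point $x\in H^2(V)$ of the Frobenius manifold corresponds to $q^\beta=e^{(x,\beta)}$.

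We will count curves only in the following situation. Fix $m\geq 0$ distinct points $y_j\in V$, and consider the stable maps of class $\beta\neq 0$ that send the marked points to the $y_j$.

$(*)$ *If there is no such map, then $\langle\omega^m\rangle_\beta=0$. If the only one is the embedding of a smooth rational curve of self-intersection $m-1$, then $\langle\omega^m\rangle_\beta=1$.*

Here $\omega^m$ denotes $m$ insertions. The first assertion is clear. In the second, the normal bundle is $N=\mathcal O(m-1)$. Since $H^1(N)=0$, (D) applies. Since $H^0(N(-\sum y_j))=0$ and the map has no automorphisms, it is a reduced point of the fibre of the evaluation map and counts once.

**2.2. Theorem** ([BaMa], Theorem 3.6.1). *For every del Pezzo surface $V$, the algebra (2.1) is semisimple on a dense Zariski open subset of $T_V$. Thus the quantum cohomology of $V$ is generically semisimple on $H^2(V)$.*

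The discriminant is a regular function on the irreducible variety $T_V$, so it suffices to find one semisimple point.

Suppose first that $\pi:V\to\mathbf P^2$ is a blow-up at $r\ge0$ points. Let $h$ be the pullback of the class of a line, and let $l_1,\dots,l_r$ be the classes of the curves $L_1,\dots,L_r$ contracted by $\pi$. Fix any $s_1,\dots,s_r\in\mathbf C^*$, for instance $s_i=1$, and restrict (2.1) to the curve
$$q^h=t,\qquad q^{l_i}=s_i. \tag{2.2}$$
On this curve $q^\beta$ is a constant multiple of $t^{(h,\beta)}$, and $(h,\beta)\ge0$ for effective $\beta$. We obtain a $\mathbf C[t]$-algebra $A$, free with basis $1,h,l_1,\dots,l_r,\omega$.

**2.2.1. Lemma.** *a) Modulo $t$, the only nonzero products of two of the classes $h,l_1,\dots,l_r,\omega$ are*
$$h\circ h\equiv\omega,\qquad l_i\circ l_i\equiv s_il_i-\omega .$$

*b) $(\omega\circ\omega,h)\equiv t \pmod{t^2}$.*

**Proof.** a) A nonconstant stable map with $(h,\beta)=0$ has connected image contracted by $\pi$. So its image is one of the $L_i$, and $\beta$ is a positive multiple of $l_i$. The classes $h$, $\omega$ and $l_j$ for $j\ne i$ restrict to zero on $L_i$. Together with (B), this leaves only the correlator $\langle l_i\,l_i\,l_i\rangle_\beta$, and (0.1) forces $\beta=l_i$. By (B) and $(*)$ with $m=0$, its value is $(l_i,l_i)^3=-1$. The class dual to $l_i$ is $-l_i$. Hence the only correction to the cup product is the term $s_il_i$ in $l_i\circ l_i$.

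b) The constant term vanishes by a). If $(h,\beta)=1$, then $\langle\omega\,\omega\,h\rangle_\beta=\langle\omega\,\omega\rangle_\beta$ by (B). Let $L\subset V$ be the preimage of a line missing the blown-up points, and choose distinct $y_1,y_2\in L$.

A stable map with $(h,\beta)=1$ through $y_1,y_2$ projects onto the line through $\pi(y_1),\pi(y_2)$. It therefore maps to $L$ with degree one, and $\beta=h$. It has no contracted components, because it is stable and its two marked points have distinct images. By $(*)$ with $m=2$, the correlator is $1$ for $\beta=h$, and $0$ for every other $\beta$ with $(h,\beta)=1$. ∎

**Proof of Theorem 2.2.** Suppose that $A$ has a nonzero nilpotent. Then it contains some $\xi\ne0$ with $\xi\circ\xi=0$. Dividing by a power of $t$, we may assume that $\xi\notin tA$. Write
$$\xi\equiv a+bh+\sum_i c_il_i+d\,\omega\pmod t,\qquad a,b,c_i,d\in\mathbf C .$$
By part a) of the lemma, the coefficient of $1$ in $\xi\circ\xi$ is $a^2$ modulo $t$. So $a=0$, and
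$$0=\xi\circ\xi\equiv\sum_i s_ic_i^2\,l_i+\Bigl(b^2-\sum_i c_i^2\Bigr)\omega\pmod t .$$
Hence all $c_i$ vanish, and so does $b$. After rescaling, $\xi=\omega+t\eta$ with $\eta\in A$. Since $\omega\circ h\in tA$, part b) gives
$$0=(\xi\circ\xi,h)=(\omega\circ\omega,h)+2t\,(\eta,\omega\circ h)+t^2(\eta\circ\eta,h)\equiv t\pmod{t^2},$$
a contradiction.

Thus $A$ is reduced, and so is its localization $A\otimes_{\mathbf C[t]}\mathbf C(t)$. The discriminant of $A$ is therefore a nonzero polynomial in $t$. All but finitely many points of the curve (2.2) are semisimple.

It remains to treat $\mathbf P^1\times\mathbf P^1$. Let $f,g$ be the classes of its rulings. Since $k(\beta)$ is always even, (0.1) shows that the only corrections to a product of two divisors come from $\langle\omega\rangle_f$ and $\langle\omega\rangle_g$. Both equal $1$, by $(*)$ with $m=1$. Hence $f\circ f=q^g$, $g\circ g=q^f$ and $f\circ g=\omega$. The algebra is
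$$\mathbf C[f,g]/(f^2-q^g,\ g^2-q^f)\cong\mathbf C^4$$
at every point of $T_V$. ∎

**2.3. Tame points.** A semisimple point of $T_V$ is *tame* if $k\circ$ has distinct eigenvalues there. The existence of such a point is the hypothesis of the Reconstruction Theorem in [BaMa]. It is known for del Pezzo surfaces (cf. [GS], [HKLS]), and it too follows from Lemma 2.2.1.

**2.3.1. Corollary.** *A general point of $T_V$ is tame semisimple.*

**Proof.** Again one point suffices. On $\mathbf P^1\times\mathbf P^1$ the eigenvalues are $2(\pm\sqrt{q^f}\pm\sqrt{q^g})$, and they are distinct when $q^f\ne q^g$.

On a blow-up, choose the $s_i$ pairwise distinct and compute in $A/tA$, with $k=3h-\sum l_i$. The vectors $v_i=s_il_i-\omega$ satisfy $k\circ v_i=-s_iv_i$. Modulo their span, $k\circ$ acts by
$$1\mapsto3h-\Bigl(\sum_i s_i^{-1}\Bigr)\omega,\qquad h\mapsto3\omega,\qquad\omega\mapsto0,$$
which is a single Jordan block. The minimal polynomial of $k$ is therefore $\lambda^3\prod_i(\lambda+s_i)$.

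So $1,k,\dots,k^{\circ(r+2)}$ is a basis at $t=0$, and hence for all but finitely many $t$. For general $t$, the class $k$ thus generates an algebra isomorphic to $\mathbf C^{r+3}$. Its $r+3$ components must then be distinct. ∎

**2.4. Remark.** Ampleness of $k$ served only to make the sums in (2.1) finite. On the blow-up of $\mathbf P^2$ at any number of distinct points, $k+Nh$ is ample for large $N$. So only finitely many classes contribute to each power of $t$, and $A$ is defined over $\mathbf C[[t]]$. The same proof shows that it is semisimple over $\mathbf C((t))$. This recovers the theorem of [Ba] for these surfaces.
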